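\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\DeclareMathOperator{\ad}{ad}
\newcommand{\B}{\mathcal{B}}

\title[Automorphisms with Engel fixed points]{A short proof of two theorems on\\ automorphisms with Engel fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of two theorems of Acciarri, Shumyatsky and da Silveira on coprime actions of an elementary abelian $q$-group $A$ on a group $G$. If $|A|\geq q^2$, $G$ is profinite, and the fixed points of each nontrivial element of $A$ are Engel in $G$, then $G$ is locally nilpotent. If $|A|=q^3$, $G$ is finite, and each nontrivial element of $A$ has an $n$-Engel centralizer, then $G$ is $k$-Engel with $k$ depending only on $n$ and $q$. Beyond textbook facts, the proof uses only Zelmanov's nilpotency theorem for Lie algebras over a field.
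\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act by continuous automorphisms on a finite or profinite group $G$. The action is \emph{coprime} if $G$ is an inverse limit of finite groups of order prime to $|A|$. Write $A^{\#}=A\setminus\{1\}$. When $A$ is abelian and noncyclic and acts coprimely, restrictions on the centralizers $C_G(a)$, $a\in A^{\#}$, often pass to the whole group. For example, Khukhro and Shumyatsky \cite{KS} bounded the exponent of a finite group $G$ in terms of $|A|$ and the exponents of these centralizers.

This note concerns Engel conditions. Put $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$. An element $y$ is \emph{Engel in $G$} if each $x\in G$ satisfies $[x,{}_n\,y]=1$ for some $n$, and it is \emph{$n$-Engel in $G$} if the given $n$ serves for all $x$. A group is Engel, or $n$-Engel, when all its elements are. Wilson and Zelmanov \cite{WZ} showed that profinite Engel groups are locally nilpotent. Acciarri, Shumyatsky and da Silveira \cite{ASS} proved the next two theorems, for which we keep their labels.
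\medskip

{\bf Theorem B2.} {\it Let $A$ be an elementary abelian $q$-group, with $q$ prime and $|A|\geq q^2$, acting coprimely on a profinite group $G$. If $C_G(a)$ consists of Engel elements of $G$ for every $a\in A^{\#}$, then $G$ is locally nilpotent.}
\medskip

{\bf Theorem A3.} {\it For every prime $q$ and positive integer $n$ there is a number $k$ with the following property. If an elementary abelian group $A$ of order $q^3$ acts coprimely on a finite group $G$, and $C_G(a)$ is an $n$-Engel group for every $a\in A^{\#}$, then $G$ is $k$-Engel.}
\medskip

A quantitative counterpart of Theorem B2 for finite groups had been obtained in \cite{SS}, and a profinite counterpart of Theorem A3 in \cite{AS}.

The proofs in \cite{ASS} divide the primes into two sets. All but finitely many primes are handled by quantitative theorems on Lie rings. In Theorem B2 these enter through the main theorem of \cite{SS}, which is combined with the Wilson--Zelmanov theorem. For each remaining prime one passes to the Lie algebra of the Zassenhaus series. Its nilpotency does not imply that of the group, so a further stage is needed. For Theorem B2 this stage consists of Lazard's analyticity criterion, the linearity of $p$-adic analytic pro-$p$ groups, and Gruenberg's theorem on linear groups. For Theorem A3 it consists of the theory of powerful $p$-groups, Zelmanov's bound for the class of finite $n$-Engel groups with a given number of generators, and the class bound of \cite{S01}. The division of the primes and the use of analytic groups persist in the recent related papers \cite{KS26,MS}.

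Here we need neither the division nor any of the results just listed. We work with the lower central series alone. If a finitely generated pronilpotent group is not nilpotent, then the Lie ring generated by the images of its generators stays non-nilpotent modulo some prime. Zelmanov's theorem rules this out, and no further group theory is required. The outcome is a single criterion, Proposition \ref{key}. Theorem B2 follows by applying it to $G$, and Theorem A3 by applying it to a Cartesian product of counterexamples. As in \cite{ASS}, no explicit value of $k$ is obtained.

Several ingredients are borrowed. The treatment of eigenvectors in Proposition \ref{lie} comes from \cite{KS} and is also used in \cite{ASS}. Deriving a Lie identity from Baire's theorem is the idea of \cite{WZ}. Reduction modulo $p$ and products of counterexamples occur in auxiliary steps of \cite[Theorem 2.8 and Lemma 4.1]{SS}. Other sources are indicated where they are used.

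For a finite abelian group $A$, let $\B$ denote the set of subgroups $B\leq A$ with $A/B$ cyclic. We use the following standard facts about a coprime action of such a group on a profinite group $G$. For finite $G$ see \cite[Sections 8.2 and 8.3]{KuSt}; the profinite case follows by taking inverse limits.
\begin{enumerate}
\item[(C1)] $C_{G/N}(A)=C_G(A)N/N$ for every closed normal $A$-invariant subgroup $N$.
\item[(C2)] The subgroups $C_G(B)$, $B\in\B$, generate $G$ topologically.
\item[(C3)] If $G$ is finite, it has an $A$-invariant Sylow $p$-subgroup for each prime $p$.
\end{enumerate}
We also use Baer's theorem that a finite group generated by Engel elements is nilpotent \cite[12.3.7]{Rob}.

\section{About graded Lie algebras and Lie rings}

Long commutators $[x_1,\dots,x_k]$ are left-normed, and $\ad y$ is the operator $x\mapsto[x,y]$, acting on the right. A \emph{commutator in $X$} is an element of $X$ or a Lie product of elements of $X$ with any bracketing. The one deep result that we quote is the following.

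\begin{theorem}[Zelmanov {\cite[Theorem 1.1]{Z}}]\label{zel}
Let $M$ be a Lie algebra over a field, generated by a finite set $X$. If $M$ satisfies a nontrivial polynomial identity and $\ad y$ is nilpotent for every commutator $y$ in $X$, then $M$ is nilpotent.
\end{theorem}

The identity will come from a known theorem on graded algebras. To keep the note self-contained we include a proof, which a reader who knows the result may skip. The counting method goes back to \cite{Raz} and \cite{BZ}, and we claim no novelty for it.

\begin{theorem}[Bahturin and Zaicev \cite{BZ}]\label{bz}
Let $M=\bigoplus_{\chi\in\Gamma}M(\chi)$ be a Lie algebra over a field, graded by a finite abelian group $\Gamma$. If the identity component $M(1)$ satisfies a nontrivial multilinear identity, then so does $M$.
\end{theorem}

\begin{proof}
Regard the given identity $f(x_1,\dots,x_n)$ as an associative polynomial. We may assume that $x_1\cdots x_n$ has coefficient $1$. For $y_i\in M(1)$ the operator $f(\ad y_1,\dots,\ad y_n)=\ad f(y_1,\dots,y_n)$ is zero on all of $M$.

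Let $V$ be the span of the $N!$ words that contain each of the letters $t_1<\dots<t_N$ exactly once. A \emph{peak} of a word is a letter greater than all later letters. A word is \emph{$k$-good} if each initial segment, viewed as a word in its own right, has at most $k$ peaks. For $\lambda\in\Gamma^N$ give $t_i$ the degree $\lambda_i$, and let $V_\lambda$ consist of those $g\in V$ for which $g(\ad y_1,\dots,\ad y_N)=0$ whenever $y_i\in M(\lambda_i)$.

We claim that the $k$-good words span $V/V_\lambda$ when $k=n|\Gamma|$. Suppose that an initial segment of a word $w$ has more than $k$ peaks. Then $n+1$ of these peaks are preceded by initial segments of the same degree. Cutting just before them gives $w=w'u_1\cdots u_nw''$, where each $u_i$ has degree $1\in\Gamma$ and begins with its greatest letter, and these first letters decrease with $i$. Let $[u_i]$ be the left-normed commutator of the letters of $u_i$. The element $w'f([u_1],\dots,[u_n])w''$ lies in $V_\lambda$, and it equals $w$ plus a combination of lexicographically smaller words. The claim follows by induction.

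Let $a_{k,N}$ be the number of $k$-good words and $F_k(z)=\sum_{N\geq0}a_{k,N}z^N/N!$. Then $F_0=1$. For $k\geq1$, a word $w't_Nw''$ is $k$-good exactly when $w'$ is $k$-good and $w''$ is $(k-1)$-good. Hence $F_k'=F_kF_{k-1}$, that is, $F_k=\exp\int_0^zF_{k-1}$. By induction every $F_k$ is entire. Taking $k=n|\Gamma|$ and $z=|\Gamma|$, we get $|\Gamma|^Na_{k,N}<N!$ for large $N$. The subspaces $V_\lambda$ then have a common nonzero element $\sum_\sigma\alpha_\sigma t_{\sigma(1)}\cdots t_{\sigma(N)}$, and $\sum_\sigma\alpha_\sigma[t_0,t_{\sigma(1)},\dots,t_{\sigma(N)}]$ is a nontrivial identity of $M$.
\end{proof}

The next proposition deals with all primes at once. Note that it assumes no bound on the numbers $n$ in condition (2).

\begin{proposition}\label{lie}
Let $L=\bigoplus_{j\geq1}L_j$ be a graded Lie ring generated by finitely many elements of $L_1$. Let a finite abelian group $A$ act on $L$ by automorphisms preserving each $L_j$, and let $S$ be the union of the groups $C_{L_j}(B)$ for $j\geq1$ and $B\in\B$. Suppose that
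\begin{enumerate}
\item multiplication by $|A|$ is injective on $L$;
\item for all $x,y\in S$ there is $n$ with $[x,{}_n\,y]=0$;
\item $C_L(A)$ satisfies a multilinear identity with integer coefficients that is nontrivial over every field.
\end{enumerate}
Then $L$ is nilpotent.
\end{proposition}

\begin{proof}
Suppose not. Since $L_{j+1}=[L_j,L_1]$, each $L_j$ is a nonzero finitely generated abelian group. Let $\pi_j$ be the set of primes $p\nmid|A|$ with $L_j\neq pL_j$. If $L_j$ is infinite, then $\pi_j$ consists of all primes not dividing $|A|$. If $L_j$ is finite, then $\pi_j$ is finite, and it is nonempty by (1). Also $\pi_{j+1}\subseteq\pi_j$, because $L_j=pL_j$ implies $L_{j+1}=pL_{j+1}$. So some prime $p$ lies in every $\pi_j$.

Let $K$ be an algebraic closure of $\mathbb F_p$, and put $M=L\otimes_{\mathbb Z}K$. This algebra is generated by $M_1$, and all its components $M_j=L_j\otimes K$ are finite-dimensional and nonzero. Thus $M$ is not nilpotent. We obtain a contradiction by checking the hypotheses of Theorem \ref{zel}. Bars will denote images under the map $l\mapsto l\otimes1$.

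For $B\leq A$ the map $z\mapsto\sum_{b\in B}z^b$ sends $M_j$ onto $C_{M_j}(B)$, since $p\nmid|B|$. Therefore
\begin{equation}\label{span}
C_{M_j}(B)\ \text{is spanned by}\ \overline{C_{L_j}(B)}.
\end{equation}
The common eigenspaces $M(\chi)$ of $A$ grade $M$ by the group $\operatorname{Hom}(A,K^*)$. By (3) and \eqref{span}, the component $M(1)=C_M(A)$ satisfies a nontrivial multilinear identity. By Theorem \ref{bz}, so does $M$. Finite subgroups of $K^*$ are cyclic, so we also have
\begin{equation}\label{eigen}
M_j\cap M(\chi)\subseteq C_{M_j}(B),\qquad\text{where } B=\ker\chi\in\B.
\end{equation}

\emph{Every $y\in\overline S$ is ad-nilpotent.} By \eqref{span} and \eqref{eigen}, finitely many elements of $\overline S$ span $M_1$. So (2) shows that $(\ad y)^{p^s}$ annihilates $M_1$ for large $s$. In characteristic $p$ this operator is a derivation, and hence it is zero. (This observation is folklore; see \cite[Lemma 2.4]{KS26}.)

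\emph{Every $y\in C_{M_j}(B)$, with $B\in\B$, is ad-nilpotent.} By \eqref{span}, $y$ lies in the subalgebra $J$ generated by a finite subset $T$ of $\overline{C_{L_j}(B)}$. All commutators in $T$ belong to $\overline S$, so $J$ is nilpotent by Theorem \ref{zel}. It therefore has a finite basis $b_1,\dots,b_r$ consisting of such commutators. By the Poincar\'e--Birkhoff--Witt theorem, every power of $\ad y$ is a linear combination of the operators
$$(\ad b_1)^{e_1}\cdots(\ad b_r)^{e_r}.$$
Only finitely many of these are nonzero, so they raise degrees by a bounded amount. As $(\ad y)^t$ raises degrees by exactly $tj$, it vanishes for large $t$.

Finally, choose a basis $X$ of $M_1$ consisting of common eigenvectors. Each commutator in $X$ lies in some $M_j\cap M(\chi)$, and so is ad-nilpotent by \eqref{eigen} and the preceding paragraph. By Theorem \ref{zel}, $M$ is nilpotent, a contradiction.
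\end{proof}

\section{On the Lie ring of the lower central series}

Let $G$ be a pronilpotent group, that is, an inverse limit of finite nilpotent groups. Write $\gamma_j$ for the closure of the $j$th term of its lower central series. Every open normal subgroup contains some $\gamma_j$, and so $\bigcap_j\gamma_j=1$. Group commutation makes
$$L(G)=\bigoplus_{j\geq1}\gamma_j/\gamma_{j+1}$$
a graded Lie ring. A closed subgroup $H$ determines the subring
$$L(G,H)=\bigoplus_{j\geq1}(H\cap\gamma_j)\gamma_{j+1}/\gamma_{j+1}.$$

For the Engel word, the passage from a coset identity to a Lie identity can be carried out explicitly and over the integers. We do this by the classical device of deleting variables, associated with G.~Higman (see \cite[Chapter 3]{Neu}).

\begin{lemma}\label{identity}
If a closed subgroup $H$ of a pronilpotent group $G$ is an Engel group, then $L(G,H)$ satisfies a multilinear identity with integer coefficients that is nontrivial over every field.
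\end{lemma}

\begin{proof}
The closed sets $\{(x,y):[x,{}_n\,y]=1\}$, $n\geq1$, cover the compact space $H\times H$. By Baire's theorem one of them has an interior point $(u,v)$. So there are $m,n\geq1$ such that
\begin{equation}\label{coset}
[uh,{}_n\,vh']=1\qquad\text{for all } h,h'\in H\cap\gamma_m.
\end{equation}
For $0\leq i\leq n$ take $h_i\in H\cap\gamma_{j_i}$ with $j_i\geq m$, and put $d=j_0+\dots+j_n$. We claim that
\begin{equation}\label{linear}
\prod_{\sigma\in S_n}[h_0,h_{\sigma(1)},\dots,h_{\sigma(n)}]\in\gamma_{d+1}.
\end{equation}

Let $F$ be the free group on $s,t,x_0,\dots,x_n$, and let $\varphi\colon F\to G$ send these generators to $u,v,h_0,\dots,h_n$. Let $\theta_i$ be the endomorphism of $F$ that sends $x_i$ to $1$ and fixes the other generators. Put
$$D=\bigcap_{i=0}^n\ker\theta_i,\qquad\Delta_i(g)=g\,\theta_i(g)^{-1},\qquad\Delta=\Delta_n\circ\dots\circ\Delta_0.$$
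The $\theta_i$ are commuting idempotents, so $\Delta$ maps $F$ into $D$ and fixes $D$ pointwise. Call a left-normed commutator in the free generators \emph{full} if it involves every $x_i$. Full commutators lie in $D$. On the abelian group $\gamma_k(F)/\gamma_{k+1}(F)$, written additively, $\Delta$ induces the endomorphism $\prod_i(1-\theta_i)$. This fixes the full commutators of weight $k$ and annihilates the others. Consequently:
\begin{enumerate}
\item[$(*)$] every element of $D\cap\gamma_k(F)$ is a product of full commutators of weight $k$ and their inverses, followed by an element of $D\cap\gamma_{k+1}(F)$.
\end{enumerate}

Now let $w=[sx_0,{}_n\,tx_1\cdots x_n]$. By \eqref{coset}, $\ker\varphi$ contains $w$ and its images under all composites of the $\theta_i$. Hence $\varphi(\Delta(w))=1$. Expand $w$ multilinearly modulo $\gamma_{n+2}(F)$. The full commutators in this expansion are the $[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]$, each occurring once. Thus
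$$\Delta(w)=\Big(\prod_{\sigma\in S_n}[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}]\Big)\,r,\qquad r\in D\cap\gamma_{n+2}(F).$$
By repeated use of $(*)$, $r$ is congruent modulo $\gamma_{d+1}(F)$ to a product of full commutators of weight at least $n+2$ and their inverses. Each of these involves all the $x_i$ and at least one further entry, so $\varphi$ maps it into $\gamma_{d+1}$. Therefore $\varphi(r)\in\gamma_{d+1}$, which proves \eqref{linear}.

By \eqref{linear}, the polynomial $\sum_{\sigma}[z_0,z_{\sigma(1)},\dots,z_{\sigma(n)}]$ vanishes on homogeneous elements of $L(G,H)$ of degree at least $m$. Substituting $z_i=[z_{i1},\dots,z_{im}]$, with distinct variables $z_{ij}$, gives a multilinear identity of the whole of $L(G,H)$. In its associative expansion the word $z_{01}\cdots z_{0m}z_{11}\cdots z_{nm}$ has coefficient $1$, so it is nontrivial over every field.
\end{proof}

Both theorems will be read off from the following criterion.

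\begin{proposition}\label{key}
Let a finite abelian group $A$ act coprimely on a pronilpotent group $G$. Suppose that for all $x,y\in\bigcup_{B\in\B}C_G(B)$ there is $n$ with $[x,{}_n\,y]=1$. Then $G$ is locally nilpotent.
\end{proposition}

\begin{proof}
The hypotheses pass to closed $A$-invariant subgroups. So it suffices to prove that $G$ is nilpotent when it is topologically generated by a finite $A$-invariant set $X$.

Let $L$ be the subring of $L(G)$ generated by the image of $X$ in $\gamma_1/\gamma_2$; no closure is taken here. It is graded and $A$-invariant. We check the conditions of Proposition \ref{lie}. Condition (1) holds because the action is coprime. For $B\leq A$, every $B$-fixed element of $\gamma_j/\gamma_{j+1}$ has a representative in $C_G(B)\cap\gamma_j$, by (C1). Hence our hypothesis gives (2). For the same reason $C_L(A)\subseteq L(G,C_G(A))$. Since $A\in\B$, the group $C_G(A)$ is Engel, and Lemma \ref{identity} gives (3).

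Thus $L$ is nilpotent. This means that, for some $c$, all commutators of weight $c$ in $X$ lie in $\gamma_{c+1}$. They generate $\gamma_c$ topologically modulo $\gamma_{c+1}$. So $\gamma_c=\gamma_{c+1}$, and therefore $\gamma_c=\bigcap_j\gamma_j=1$.
\end{proof}

\section{Proof of Theorem A3}

In this section $A$ is an elementary abelian $q$-group of order at least $q^3$. The members of $\B$ have index at most $q$, so any two of them intersect nontrivially. Hence
\begin{equation}\label{two}
\text{for }B,B'\in\B\text{ there is }a\in A^{\#}\text{ with }C_G(B),\,C_G(B')\leq C_G(a).
\end{equation}
We first recall a result of Ward \cite{Ward}, with its short proof.

\begin{lemma}\label{ward}
If $A$ acts coprimely on a finite group $G$ and all $C_G(a)$, $a\in A^{\#}$, are nilpotent, then $G$ is nilpotent.
\end{lemma}

\begin{proof}
By (C3), choose an $A$-invariant Sylow subgroup for each prime. Let $P$ and $R$ be those chosen for two different primes. For $B,B'\in\B$, the groups $C_P(B)$ and $C_R(B')$ have coprime orders and lie in a common nilpotent subgroup by \eqref{two}, so they commute. By (C2), $[P,R]=1$. Thus $G$ is the direct product of the chosen subgroups.
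\end{proof}

\begin{proof}[Proof of Theorem A3]
Fix $n$ and $q$, and suppose that no $k$ has the required property. For each $k\geq1$ choose a finite group $G_k$ with an action of $A$ as in the theorem, and elements $x_k,y_k\in G_k$ with $[x_k,{}_k\,y_k]\neq1$. Each $G_k$ is nilpotent, by Baer's theorem and Lemma \ref{ward}.

The Cartesian product $G=\prod_kG_k$ is therefore pronilpotent, and $A$ acts on it coprimely. For $a\in A^{\#}$ the group $C_G(a)=\prod_kC_{G_k}(a)$ is $n$-Engel. By \eqref{two} and Proposition \ref{key}, $G$ is locally nilpotent. So the elements $x=(x_1,x_2,\dots)$ and $y=(y_1,y_2,\dots)$ satisfy $[x,{}_k\,y]=1$ for some $k$. The $k$th coordinate gives a contradiction.
\end{proof}

\section{Proof of Theorem B2}

\begin{proof}[Proof of Theorem B2]
Since $A$ is noncyclic, every $B\in\B$ is nontrivial, and so $C_G(B)$ consists of Engel elements of $G$. By (C2) and Baer's theorem, $G/N$ is nilpotent for every open normal subgroup $N$. Thus $G$ is pronilpotent, and Proposition \ref{key} shows that it is locally nilpotent.
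\end{proof}

The theorems of \cite{WZ}, \cite{AS} and \cite{SS} mentioned in the introduction have not been used, and they now follow as well. The Wilson--Zelmanov theorem is the case $A=1$ of Proposition \ref{key}, since Engel profinite groups are pronilpotent. The theorem of \cite{AS} says that, for a coprime action of an elementary abelian group of order $q^3$, a profinite group is locally nilpotent if all $C_G(a)$, $a\in A^{\#}$, are. It follows from (C1), Lemma \ref{ward}, \eqref{two} and Proposition \ref{key}. The theorem of \cite{SS} is the analogue of Theorem A3 in which $|A|=q^2$ and the elements of each $C_G(a)$ are $n$-Engel in $G$. It follows by applying Theorem B2 to a product of counterexamples.

\end{document}
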